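\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\title{A Higman embedding theorem for Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a finitely generated group embeds in a finitely presented Garside group if and only
if it is recursively presented and embeds in some Garside group. The embedding can be chosen to
preserve conjugacy. Here a Garside group may have infinitely many simple elements. We also
characterise the countable subgroups of Garside groups: they are the groups $H$ for which
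$(H*F_3)\times\ZZ$ is itself a Garside group.

Finally, we show that the word, conjugacy and isomorphism problems are all unsolvable for finitely
presented Garside groups. Conjugacy can be undecidable for rigid elements, even when normal forms
and cyclic slidings are computable.
\end{abstract}

\section{Introduction}

The {\bf word problem} and the {\bf conjugacy problem} are solvable in every Garside group
{\bf of finite type}, that is, with finitely many simple elements. This goes back to
Garside~\cite{Garside} for braid groups, and to Dehornoy and Paris~\cite{DP} and
Picantin~\cite{Picantin1} in general. A particularly simple solution of the conjugacy problem,
by cyclic sliding, is due to Gebhardt and Gonz\'alez-Meneses~\cite{GG}.

The definition of a Garside group in~\cite{GG} does not include finite type, and we follow it.
(Other authors say {\em quasi-Garside group}.) Garside structures of infinite type have become an
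important tool. They were found on free groups by Bessis~\cite{Bessis} and on some affine Artin
groups by Digne~\cite{Digne}. McCammond and Sulway~\cite{MS} solved the word problem in all affine
Artin groups by embedding them in such Garside groups, and their construction is used in the proof
of the $K(\pi,1)$ conjecture for these groups~\cite{PS}. Further examples are given by Haettel and
Huang~\cite{HH2}.

A Garside group of finite type is finitely presented. It is therefore natural to ask how much of the
algorithmic theory survives if one assumes only a finite presentation. Our main result says that, as
far as subgroups and their conjugacy problems are concerned, this assumption imposes nothing beyond
what it imposes on arbitrary groups. An embedding $H\le G$ {\bf preserves conjugacy} if elements of
$H$ which are conjugate in $G$ are already conjugate in~$H$.

\begin{theorem}\label{T:main}
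A finitely generated group $H$ embeds in a finitely presented Garside group if and only if $H$ is
recursively presented and embeds in some Garside group. In this case there is such an embedding which
preserves conjugacy.
\end{theorem}

No computability is assumed of the Garside group containing $H$, or of its order relation. In fact
the finitely presented group will be built from a presentation of $H$ alone. The second hypothesis is
used only to put a Garside structure on it.

That hypothesis has a geometric meaning. A {\em Garside lattice} (\S\ref{SS:lattices}) is what
remains of a Garside group if one keeps only the prefix order and right multiplication by $\Delta$.
Let $F_m$ denote the free group of rank $m$.

\begin{theorem}\label{T:subgroups}
For a countable group $H$, the following are equivalent.
\begin{enumerate}
\item $H$ embeds in a Garside group.
\item $H$ acts freely on a Garside lattice.
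\item $(H*F_3)\times\ZZ$ is a Garside group.
\end{enumerate}
\end{theorem}

The action in the second condition may have infinitely many orbits, while the third condition adds
only finitely many generators. Here are two applications of the construction.

\begin{corollary}\label{C:applications}
\begin{enumerate}
\item For each $h$ there is a finitely presented Garside group which contains every Garside group of
finite type with $\|\Delta\|\le h$.
\item Every finitely generated torsion-free linear group over a field of positive characteristic
embeds in a finitely presented Garside group.
\end{enumerate}
\end{corollary}

The consequences for Dehn's three problems can be seen on explicit examples.

\begin{theorem}\label{T:Dehn}
\begin{enumerate}
\item There is a finitely presented Garside group with unsolvable word problem.
\item There is a finitely presented Garside group in which normal forms, gcds, lcms and cyclic
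slidings are computable, but conjugacy is undecidable for rigid elements of canonical length~$3$.
\item There is a Garside group $G_0$ of finite type such that no algorithm decides, given a finite
presentation of a Garside group, whether that group is isomorphic to $G_0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:main} is an analogue of Higman's embedding theorem~\cite{Higman}. Earlier refinements
of that theorem preserve, for instance, solvability of the conjugacy problem~\cite{OS} or
asphericity~\cite{Sapir}. They are proved by designing suitable machines inside a group. We use
Higman's theorem as a black box instead. The groups which it produces are placed in point
stabilisers, and the stabilisers are removed afterwards by a fibre product with the Rips
construction~\cite{Rips,HW}. The latter technique comes from~\cite{BBMS}. Our gluing of lattices
extends the amalgamation of Garside groups over cyclic subgroups~\cite{Picantin2}. The use of
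triangular relations to obtain Garside structures on products with $\ZZ$ is inspired by~\cite{HH2}.
The examples for Theorem~\ref{T:Dehn} rest on the classical constructions of
Mihailova~\cite{Mihailova} and Miller~\cite{Miller}.

The rest of this introduction recalls Garside groups (\S\ref{SS:Garside}), defines Garside lattices
(\S\ref{SS:lattices}) and gives the embedding in full, without proofs (\S\ref{SS:construction}).
In \S\ref{S:gluing} we study how lattices and actions can be glued. In \S\ref{S:description} we
justify the construction and prove Theorems~\ref{T:main} and~\ref{T:subgroups} and
Corollary~\ref{C:applications}. Theorem~\ref{T:Dehn} is proved in \S\ref{S:decision}, which can be
read directly after \S\ref{SS:Garside}.

\subsection{Basic facts about Garside groups}\label{SS:Garside}

A {\bf Garside structure} on a group $G$ consists of a submonoid $P$ with $P\cap P^{-1}=\{1\}$ and an
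element $\Delta\in P$, subject to four conditions. We write $a\preccurlyeq b$ if $a^{-1}b\in P$.
\begin{enumerate}
\item[(G1)] $(G,\preccurlyeq)$ is a lattice.
\item[(G2)] $G$ is generated by the interval $[1,\Delta]$, whose elements are called {\bf simple}.
\item[(G3)] $\Delta^{-1}P\Delta=P$.
\item[(G4)] For $x\in P$, the maximal number $\|x\|$ of factors in a decomposition of $x$ into
elements of $P\setminus\{1\}$ is finite.
\end{enumerate}
A {\bf Garside group} is a group with a Garside structure. The complement of a simple element $s$ is
$\partial s=s^{-1}\Delta$. Every element has a unique left normal form $\Delta^ps_1\cdots s_r$, where
the $s_i$ are simple, different from $1$ and $\Delta$, and $\partial s_i\wedge s_{i+1}=1$. The
number $r$ is its canonical length. If $\Delta$ is central and $r>0$, cyclic sliding is conjugation
by $s_1\wedge\partial s_r$, and the element is {\bf rigid} if this gcd is trivial. We refer
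to~\cite{GG,DDGKM} for these notions.

Garside groups can be specified by their simple elements, using the theory of germs. We need the
following form of the standard criterion.

\begin{theorem}[{\cite{DDM}, \cite[Chapters V and VI]{DDGKM}}]\label{T:germ}
Let $S$ be a set with a partially defined product and with elements $1$ and $\Delta$, such that:
\begin{enumerate}
\item[\rm(S1)] $1s=s1=s$ for all $s$. The product $(st)u$ is defined if and only if $s(tu)$ is, and
then they agree.
\item[\rm(S2)] The product is left and right cancellative.
\item[\rm(S3)] Every element of $S$ is a left and a right divisor of $\Delta$.
\item[\rm(S4)] Decompositions of $\Delta$ into factors different from $1$ have bounded length.
\item[\rm(S5)] $S$ is a lattice under left divisibility.
\end{enumerate}
Then $G(S)=\langle S\mid s\cdot t=st \mbox{ whenever $st$ is defined}\rangle$ is a Garside group with
Garside element $\Delta$, and $S$ maps bijectively onto its set of simple elements.
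\end{theorem}

The condition to be checked in the references is that, among the left divisors $u$ of $t$ for which
$su$ is defined, there is a greatest one. Here it is $\partial s\wedge t$. For the bound in (G4), see
Lemma~\ref{L:chains}.

\begin{example}\label{E:free}\em
Let $\Omega$ be a non-empty set, let $S=\{1,\Delta\}\cup\{t_q,\bar t_q\mid q\in\Omega\}$, and let the
only non-trivial products be $t_q\bar t_q=\bar t_qt_q=\Delta$. This gives a Garside structure on
$F(\Omega)\times\ZZ$ which is invariant under all permutations of $\Omega$.
\end{example}

\subsection{Garside lattices}\label{SS:lattices}

The next definition is that of~\cite{HH1}, with a bound on chains in place of a length function.

\begin{definition}
A {\bf Garside lattice} is a non-empty lattice $L$ with an automorphism $\delta$ such that:
\begin{enumerate}
\item[\rm(L1)] $x<\delta x$ for all $x\in L$.
\item[\rm(L2)] For all $x,y\in L$ there is $k$ with $y\le\delta^kx$.
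\item[\rm(L3)] The lengths of the chains in the intervals $[x,\delta x]$ have a common bound.
\end{enumerate}
The least such bound is the {\bf height} of $L$. Groups always act on $L$ by order automorphisms
commuting with $\delta$. An action is {\bf free} if no element other than $1$ fixes a point of $L$.
\end{definition}

A non-trivial Garside group is a Garside lattice of height $\|\Delta\|$, with $\delta x=x\Delta$, and
it acts freely on itself by left multiplication. A finite product of Garside lattices, with $\delta$
acting diagonally, is a Garside lattice. We use the distance
$$
d(x,y)=\min\{k\ge0\mid x\le\delta^ky \mbox{ and } y\le\delta^kx\},
$$
which satisfies $d(x\wedge x',y\wedge y')\le\max\{d(x,y),d(x',y')\}$.

\begin{definition}
A {\bf spine} of $L$ is a non-empty chain $C\subseteq L$ with $\delta C=C$. A {\bf gauge} on $L$ is a
bounded function $\omega(x,y)\in\NN$, defined for $x\le y\le\delta x$, such that $\omega(x,y)\ge1$
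if $x<y$, and
$$
\omega(x,y)+\omega(y,z)\le\omega(x,z)\qquad\mbox{if } x\le y\le z\le\delta x.
$$
\end{definition}

For instance, the maximal length $\lambda(x,y)$ of a chain from $x$ to $y$ is a gauge, and it is
invariant under every action on $L$.

\subsection{The construction}\label{SS:construction}

By a recursive presentation we mean a recursively enumerable set of relators on a finite or countable
list of generators. In a group with such a presentation, a subgroup generated by a recursively
enumerable set of words has one too. We use two classical results.

\begin{theorem}[\cite{Higman}]\label{T:Higman}
A group with a recursive presentation embeds in a finitely presented group, in such a way that words
for the images of the generators can be computed.
\end{theorem}

\begin{theorem}[\cite{Rips,HW}]\label{T:Rips}
For every finitely presented group $\overline Q$ there is an epimorphism $K\to\overline Q$ with
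finitely generated kernel, where $K$ is finitely presented, is torsion-free, and has a subgroup of
finite index which embeds in a finitely generated right-angled Artin group.
\end{theorem}

Let $H$ be given by a recursive presentation. We may assume that there is at least one generator,
that no relator is empty, and that each generator $a$ occurs in a relator (add $aa^{-1}$). Start with
a bouquet of circles, one for each generator. For a relator of length $n$, take the cylinder
$(\mathbb R/n\ZZ)\times[-n,n]$ tiled by unit squares. Attach its top circle along the relator, and
cone off its bottom circle by $n$ triangles. Let $Y$ be the second barycentric subdivision of the
resulting complex, and let $X$ be its universal cover. Then $Y$ is a simplicial complex, it is the
union of its triangles, and $\pi_1Y=H$.

A {\bf flag} is a triple $\alpha=(\alpha_1\subset\alpha_2\subset\alpha_3)$ consisting of a vertex, an
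edge and a triangle of $X$. The group $H$ permutes the flags freely. Choose a computable list
$\Sigma$ of orbit representatives, and a base flag $\alpha^0\in\Sigma$. Let $F$ be the free group on
letters $t_\sigma$, for $\sigma\in\Sigma\setminus\{\alpha^0\}$, and put $t_{\alpha^0}=1$. To the flag
$\alpha=g\sigma$, with $g\in H$ and $\sigma\in\Sigma$, we attach the element
$q(\alpha)=gt_\sigma$ of $H*F$. For $J\subset\{1,2,3\}$ with one or two elements, set
$$
A_J=\big\langle\, q(\alpha)^{-1}q(\beta)\ \big|\ \alpha_j=\beta_j \mbox{ for all } j\in J\,\big\rangle
\ \le\ H*F.
$$
Note that $A_{ij}\le A_i\cap A_j$. Since $X$ is built explicitly from the presentation, words for the
generators of $A_J$ can be enumerated. Hence Theorem~\ref{T:Higman} applies in steps~2 to~4 below.

\bigskip
\noindent\begin{minipage}{\textwidth}
\fbox{{\sc Construction:} {\bf Embedding $H$ in a finitely presented group $G$}}
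\begin{enumerate}
\item Set $Q_1=H*F$.
\item Embed each of the three groups $A_{ij}$ in a finitely presented group $B_{ij}$. Let $Q_2$ be
obtained by amalgamating $Q_1$ with each $B_{ij}$ over $A_{ij}$.
\item For $\{i,j,k\}=\{1,2,3\}$, embed $A_i'=\langle A_i,B_{ij},B_{ik}\rangle\le Q_2$ in a finitely
presented group $B_i$. Let $Q$ be obtained by amalgamating $Q_2$ with each $B_i$ over $A_i'$.
\item Let $N$ be the normal closure of $H$ in $Q$, and embed $Q/N$ in a finitely presented group
$\overline Q$. Let $N^*$ be the kernel of the resulting retraction $Q*\overline Q\to\overline Q$.
\item Take $K\to\overline Q$ as in Theorem~\ref{T:Rips}. Set $E=N^*\rtimes K$, where $K$ acts through
$\overline Q$.
\item Return $G=(E*F_3)\times\ZZ$, with $H\le N\le N^*\le E\le G$.
\end{enumerate}
\end{minipage}
\bigskip

\section{Garside lattices and their gluing}\label{S:gluing}

\subsection*{Properties of Garside lattices}

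\begin{lemma}\label{L:chains}
If $L$ has height $h$, a chain in $[x,\delta^kx]$ has at most $(h+1)^k$ elements. Thus all intervals
of $L$ have finite length, and $(L,\delta^k)$ is a Garside lattice for every $k\ge1$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\ge 1$. On the given chain, $y\wedge\delta x$ takes at most $h+1$
values. If $y\wedge\delta x=s$, then $s\le y\le\delta^{k-1}y\wedge\delta^kx=\delta^{k-1}s$. The claim
follows by induction.
\end{proof}

In particular, every spine is order isomorphic to $\ZZ$.

\begin{lemma}\label{L:simply connected}
The complex with vertex set $L$, with an edge for each pair $x<y\le\delta x$ and a triangle for each
triple $x<y<z\le\delta x$, is connected and simply connected.
\end{lemma}

\begin{proof}
Fix $o\in L$ and put $x_k=x\wedge\delta^ko$. Then $x_k=x$ for $k\gg0$ and $x_k=\delta^ko$ for
$k\ll0$. Moreover $x_{k-1}\le x_k\le\delta x_{k-1}$, so the complex is connected. If
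$x\le y\le\delta x$, then $y_k\le\delta x\wedge\delta^ko=\delta x_{k-1}$. Hence $(x_{k-1},x_k,y_k)$
and $(x_{k-1},y_{k-1},y_k)$ are triangles, possibly degenerate. Letting $k$ decrease, they contract
any edge loop to a point.
\end{proof}

\subsection*{Gluing along spines}

\begin{proposition}\label{P:gluing}
Let $T$ be a tree. For each vertex $v$, let $L_v$ be a Garside lattice with a gauge bounded by $h$,
where $h$ does not depend on $v$. For each edge $e=\{v,w\}$, identify a spine $C_e$ of $L_v$ with a
spine of $L_w$ by an order isomorphism which commutes with $\delta$ and preserves the gauges. Then the
union $L$, with the order generated by the orders of the $L_v$, is a Garside lattice of height at most
$h$, and each $L_v$ is a sublattice.
\end{proposition}

\begin{proof}
Since $T$ is a tree, each $L_v$ injects into $L$, and $L_v\cap L_w=C_e$ for every edge $e=\{v,w\}$.
For $p\in L$, the vertices $v$ with $p\in L_v$ span a subtree, which we denote by $T_p$.

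Consider first two lattices $L_1$ and $L_2$ satisfying (L1) and (L2), glued along a
$\delta$-invariant chain $C\cong\ZZ$. The generated relation is a partial order which restricts to
the given orders. For $x$ and $y$ in different pieces, $x\le y$ means that $x\le c\le y$ for some
$c\in C$. Conditions (L1) and (L2) are clear. Each $x$ lies between two elements of $C$, so there is a
least $x^+\in C$ with $x\le x^+$.

Let $x,y\in L_1$. A common upper bound in $L_2$ lies above $\max\{x^+,y^+\}$, hence above the join of
$x$ and $y$ in $L_1$. So that join is their join in the union. The same holds for $L_2$. Now let
$x\in L_1$ and $y\in L_2$, and assume by symmetry that $x^+\le y^+$. Let $z=x^+\vee y$, computed in
$L_2$. A common upper bound of $x$ and $y$ in $L_2$ lies above $x^+$, hence above $z$. One in $L_1$
lies above $y^+$, and $y^+\ge z$. So $z$ is the join of $x$ and $y$. Meets are treated dually.

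Adding one leaf at a time and passing to the directed union, we find that $L$ is a lattice satisfying
(L1) and (L2), with the $L_v$ as sublattices.

It remains to bound the length $n$ of a chain from $x$ to $\delta x$. Refine the chain to a sequence
$x=y_0\le\dots\le y_m=\delta x$ with $y_{j-1},y_j\in L_{v_j}$. As each $T_p$ is connected, we may
insert repetitions so that consecutive $v_j$ are equal or adjacent, and $v_1=v_m$. The sum of the
gauges of the $m$ steps is at least $n$. If $v_j=v_{j+1}$, merge the two steps. If this is not
possible and $m>1$, the closed walk $v_1,\dots,v_m$ backtracks, say $v_{j-1}=v_{j+1}$. Then $y_{j-1}$
and $y_j$ lie in the spine $L_{v_j}\cap L_{v_{j-1}}$. We may thus replace $v_j$ by $v_{j-1}$ without
changing the gauge of that step, and then merge. Merging does not decrease the sum, and we end with
one step. Therefore $n\le h$.
\end{proof}

\begin{corollary}\label{C:trees}
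A group acting on a tree $T$ and preserving its bipartition acts on a Garside lattice $L_T$, whose
point stabilisers are the vertex stabilisers of $T$. The group $K$ of Theorem~\ref{T:Rips} acts
freely on a Garside lattice.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{P:gluing} to the subdivision of $T$. Put the chain $\varepsilon+2\ZZ$ at each
vertex of parity $\varepsilon\in\{0,1\}$, and the chain $\ZZ$ at the midpoint of each edge. In both
cases let $\delta n=n+2$ and $\omega(m,n)=n-m$. The points of the union $L_T$ are the pairs $(v,n)$,
where $v$ is a vertex of $T$ and $n$ has the parity of $v$. This proves the first claim.

A finitely generated right-angled Artin group acts freely on the vertices of a finite product of
trees. These are the trees dual to the hyperplanes with a given label in the universal cover of its
Salvetti complex. Subdividing them, we see that a subgroup $K_0$ of finite index in $K$, which we may
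take to be normal, acts freely on a Garside lattice $L$. In the coinduced action of $K$ on a product
of $[K:K_0]$ copies of $L$, the subgroup $K_0$ still acts freely. Point stabilisers in $K$ are
therefore finite, hence trivial.
\end{proof}

\subsection*{Extending actions}

The next result enlarges a group acting on a Garside lattice, while keeping the action of a normal
subgroup free. We use Bass--Serre theory~\cite{Serre}.

\begin{proposition}\label{P:extension}
Let $\Gamma$ act on a Garside lattice $L$, let $\rho:L\to\ZZ$ be $\Gamma$-invariant, and let $N$ be a
normal subgroup acting freely. Let $C$ be a spine on which $\rho$ is injective. Consider one of the
following groups $\Gamma'$.
\begin{enumerate}
\item[\rm(a)] $\Gamma'=\Gamma*F(\{t_\sigma\})$, where for each $\sigma$ we are given an order
isomorphism $\theta_\sigma$ from $C$ onto a spine of $L$. We assume that the $\theta_\sigma$ commute
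with $\delta$, preserve $\rho$, and all preserve one $\Gamma$-invariant gauge.
\item[\rm(b)] $\Gamma'=\Gamma*_AB$, where $A\le\Gamma$ fixes $C$ pointwise.
\end{enumerate}
Then the action extends to an action of $\Gamma'$ on a Garside lattice $L'\supseteq L$, and $\rho$
extends to a $\Gamma'$-invariant function, in such a way that:
\begin{enumerate}
\item In case {\rm(a)}, $t_\sigma$ acts on $C$ as $\theta_\sigma$. In case {\rm(b)}, $B$ fixes $C$
pointwise.
\item The normal closure $N'$ of $N$ in $\Gamma'$ acts freely on $L'$.
\item Elements of $N$ which are conjugate in $\Gamma'$ are conjugate in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), view $\Gamma'$ as a multiple HNN extension of $\Gamma$ over the trivial group. In both
cases let $T$ be the Bass--Serre tree, and put the copy $gL=g\Gamma\times_\Gamma L$ of $L$ at the
vertex $g\Gamma$. In case (a), glue $gL$ to $gt_\sigma L$ by identifying $g\,\theta_\sigma(c)$ with
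$gt_\sigma\,c$, for $c\in C$. In case (b), let $B$ act trivially on $C$, put $gB\times_BC$ at the
vertex $gB$, and identify it with $gC\subseteq gL$. In that case we use the gauge $\lambda$ on $L$
and its restriction to $C$. Proposition~\ref{P:gluing} gives $L'$. Setting $\rho(gx)=\rho(x)$ is
compatible with the gluing, and Claim~1 is clear.

In case (b) we have $A\cap N=1$, since $N$ acts freely. So $\Gamma'/N'$ is
$(\Gamma/N)*F(\{t_\sigma\})$ or $(\Gamma/N)*_AB$, and $N'\backslash T$ is the Bass--Serre tree of this
splitting. Also $N'\cap\Gamma=N$, and $N'$ meets all edge stabilisers, and $B$ in case (b), trivially.
Hence a non-trivial element of $N'$ fixes at most one vertex of $T$. An element conjugating one
non-trivial element of $N$ to another must then fix the vertex $\Gamma$. This is Claim~3.

Suppose that $1\ne n\in N'$ fixes $p\in L'$. Then $n$ preserves the subtree $T_p$. If $n$ fixes a
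vertex of $T$, it fixes the nearest vertex of $T_p$. So a conjugate of $n$ lies in $N$ and fixes a
point of $L$, which is impossible.

Otherwise $n$ has an axis, which lies in $T_p$. A period of the axis projects to a closed path in the
tree $N'\backslash T$, and this path backtracks. So there are distinct edges $e,e'$ of the axis with a
common vertex $v$, and an element $m\in N'$ fixing $v$, such that $me=e'$. Now $p$ lies in $C_e$ and
in $C_{e'}=mC_e$. The points $p$ and $m^{-1}p$ of $C_e$ have the same value of $\rho$, so they are
equal. Thus $m\ne1$ fixes both $p$ and a vertex, which we have just excluded. This proves Claim~2.
\end{proof}

\section{Description of the construction}\label{S:description}

We begin with the last step of the construction, which is independent of the others.

\subsection{Step 6}\label{SS:step6}

\begin{proposition}\label{P:transitive}
If a countable group $E$ acts freely on a Garside lattice $L$, then $(E*F_3)\times\ZZ$ is a Garside
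group.
\end{proposition}

\begin{proof}
Passing to the sublattice generated by one orbit of $E\times\langle\delta\rangle$, we may assume that
$L$ is countable. Replace $L$ by $L\times\ZZ$, where $E$ acts trivially on $\ZZ$ and $\delta$ acts by
adding~$3$. Now $\Gamma=E\times\langle\delta\rangle$ acts freely, and every maximal chain in an
interval $[x,\delta x]$ has length at least~$4$.

We first identify all the $\Gamma$-orbits, which creates a free factor of possibly infinite rank.
Then we absorb this factor into $F_3$.

For $x<y<\delta x$, let $\langle x,y\rangle$ be the $\Gamma$-orbit of the pair $(x,y)$. Let $S_0$
consist of these orbits and of two further elements $1$ and $\Delta$. We write
$\langle x,x\rangle=1$ and $\langle x,\delta x\rangle=\Delta$ for all $x$. The rule
$$
\langle x,y\rangle\langle y,z\rangle=\langle x,z\rangle\qquad(x\le y\le z\le\delta x)
$$
is well defined because $\Gamma$ acts freely, and it satisfies (S1)--(S4). The complement
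$\partial\langle x,y\rangle=\langle y,\delta x\rangle$ is an involution, so $\Delta$ is central in the
group $G(S_0)$ presented by these products.

Call $\langle x,y\rangle$ an atom if $y$ covers $x$. The complement of an atom is not an atom. The
atoms are the edges of a connected graph with vertex set $O=\Gamma\backslash L$. Choose a spanning
tree of this graph, and index its edges $e_i$ by a subset of $\NN$. Lifting the tree to $L$ gives
representatives $o_p$ of the orbits $p\in O$, such that each $e_i$ has the form
$\langle o_p,o_{p'}\rangle$.

\smallskip
{\it Claim 1:} $G(S_0)=(E*F(\{e_i\}))\times\langle\Delta\rangle$.

Proof: Fix $p_0\in O$. Let $U$ be the free group on letters $u_p$, for $p\ne p_0$, and put
$u_{p_0}=1$. Define $b:L\to(E*U)\times\langle\delta\rangle$ by $b(\gamma o_p)=\gamma u_p$. Then
$\langle x,y\rangle\mapsto b(x)^{-1}b(y)$ defines a homomorphism $\psi$ on $G(S_0)$.

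By Lemma~\ref{L:simply connected} there is a unique $c:L\to G(S_0)$ with $c(o_{p_0})=1$ and
$c(x)^{-1}c(y)=\langle x,y\rangle$. Since $\langle x,y\rangle$ is $\Gamma$-invariant,
$c(\gamma x)=\varphi(\gamma)c(x)$ for a homomorphism $\varphi:\Gamma\to G(S_0)$, and
$\varphi(\delta)=\Delta$. So $\gamma\mapsto\varphi(\gamma)$ and $u_p\mapsto c(o_p)$ define a
homomorphism $\chi$ in the other direction. We have $\chi b=c$, and $\psi c=b$ by connectedness.
Hence $\psi$ and $\chi$ are inverse to each other. The elements $\psi(e_i)=u_p^{-1}u_{p'}$ form a
basis of $U$, because the $e_i$ form a spanning tree. This proves the claim.

\smallskip
Call an element {\em proper} if it differs from $1$ and $\Delta$. Call $(s,t,u)$ a {\em triple} if its
entries are proper and $st=\partial u$. The set of triples is invariant under cyclic permutation, and
together with $\partial$ it determines the product. Enlarge $S_0$ to a set $S$ by adding elements
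$c_n$ and $\partial c_n$, for $n\in\ZZ$, with $c_n\,\partial c_n=\partial c_n\,c_n=\Delta$ and
$\partial(\partial c_n)=c_n$. Add the {\em new triples}
\begin{equation}\label{E:triples}
(c_n,\,c_{n+1},\,c_{n+3}),\qquad(e_i,\,c_{40i},\,c_{40i+20}),
\end{equation}
and their cyclic permutations. The triples of $S_0$ are called {\em old}.

\smallskip
{\it Claim 2:} $S$ satisfies (S1)--(S4).

Proof: Two cyclically consecutive entries determine a triple, so the product is well defined and
cancellative. Condition (S3) is clear. If $a$ is an entry of a new triple, then $\partial a$ is not an
entry of any triple. This is obvious for $a=c_n$. For $a=e_i$ it holds because $e_i$ is an atom and
$\partial e_i$ is not.

Let $s,t,u$ be proper, with $(st)u$ defined. If $(st)u=\Delta$, then $s(tu)=\Delta$ by cyclic
invariance. Otherwise $(s,t,\partial(st))$ and $(st,u,\partial((st)u))$ are both triples. By the
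preceding observation they are both old, so $s(tu)=(st)u$ in $S_0$. The converse is symmetric, which
gives (S1). The same observation shows that a decomposition of $\Delta$ into four or more proper
factors involves only old triples, which gives (S4).

\smallskip
{\it Claim 3:} $S$ satisfies (S5).

Proof: Under left divisibility, the proper elements of $S_0$ form the disjoint union of the open
intervals $I_p=(o_p,\delta o_p)$ of $L$. In $S$ there is one additional relation $b\prec\partial a$
for each pair $(a,b)$ of cyclically consecutive entries of a new triple. Let $\Lambda$ be the graph
whose vertices are the $c_n$, the $\partial c_n$ and the sets $I_p$, and whose edges are these
additional relations. We check that $\Lambda$ has no cycle of length at most~$4$.

The first family in~(\ref{E:triples}) gives the bipartite subgraph $\Lambda_0$ in which
$\partial c_n$ is joined to $c_{n+1}$, $c_{n+2}$ and $c_{n-3}$. It has no $4$-cycle, since the six
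differences of distinct elements of $\{1,2,-3\}$ are distinct. The second family gives, for each $i$,
an edge from $c_{40i}$ to some $I_{p'}$, an edge from $\partial c_{40i}$ to $c_{40i+20}$, and an edge
from $\partial c_{40i+20}$ to some $I_p$. Each vertex of $\Lambda_0$ meets at most one of these edges,
and the vertices which do so are at mutual distance at least $3$ in $\Lambda_0$. A cycle of length at
most $4$ would therefore consist of the edge from $\partial c_{40i}$ to $c_{40i+20}$ and a path of
length $3$ in $\Lambda_0$. But such a path changes the index by at most~$9$.

Suppose that $s,s'\in S$ have distinct minimal common upper bounds $u,u'$. These four elements are
distinct and proper. The additional relations among the four relations $s,s'\prec u,u'$ form a closed
walk in $\Lambda$, of length at most $4$ and without repeated edges. This walk must be empty, so all
four elements lie in one $I_p$. This contradicts the fact that $L$ is a lattice. As $S$ is a bounded
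poset of finite length, it is a lattice.

\smallskip
By Theorem~\ref{T:germ}, $G(S)$ is a Garside group. It is obtained from $G(S_0)$ by adding generators
$c_n$ commuting with $\Delta$, and the relations $c_nc_{n+1}c_{n+3}=\Delta$ and
$e_ic_{40i}c_{40i+20}=\Delta$. By Claim~1, the latter relations just eliminate the $e_i$. The former
eliminate $c_{n+3}$ for $n\ge0$ and $c_n$ for $n<0$. Hence
$G(S)=(E*F(c_0,c_1,c_2))\times\langle\Delta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:subgroups}]
Condition~1 implies condition~2 by left multiplication. Condition~2 implies condition~3 by
Proposition~\ref{P:transitive}. Condition~3 clearly implies condition~1.
\end{proof}

\subsection{Steps 1 to 3}

We return to the notation of \S\ref{SS:construction}. The first three steps turn the relations of $H$
into relations inside three subgroups, to which Higman's theorem is then applied.

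\begin{proposition}\label{P:Qfp}
The group $Q$ is finitely presented.
\end{proposition}

\begin{proof}
Let $\widetilde Q_1$ be the quotient of $A_1*A_2*A_3$ in which, for each pair $\{i,j\}$, the two
copies of $A_{ij}$ are identified. We first show that the natural map $\pi:\widetilde Q_1\to Q_1$ is
an isomorphism.

Flags correspond to the closed triangles of the barycentric subdivision of $X$. These cover $X$, and
their non-empty intersections are simplices. By the nerve theorem \cite[Theorem~10.6]{Bjorner}, the
nerve of this cover is connected and simply connected. A set of flags spans a simplex of the nerve if
and only if, for some $i$, all of them have the same $i$-th term.

If $\alpha_i=\beta_i$, let $r(\alpha,\beta)\in\widetilde Q_1$ be the image of
$q(\alpha)^{-1}q(\beta)\in A_i$. This does not depend on the choice of $i$, since for two choices $i$
and $j$ the element lies in $A_{ij}$. We have $r(\alpha,\beta)r(\beta,\gamma)=r(\alpha,\gamma)$ on
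each triangle of the nerve. Hence $r(\alpha,\beta)=r(\alpha)^{-1}r(\beta)$ for a unique function $r$
on flags with $r(\alpha^0)=1$, and $\pi r=q$. Since $r(\alpha,\beta)$ is $H$-invariant,
$r(g\alpha)=\varphi(g)r(\alpha)$ for a homomorphism $\varphi:H\to\widetilde Q_1$. Extend $\varphi$ to
$Q_1=H*F$ by $\varphi(t_\sigma)=r(\sigma)$. Then $\varphi q=r$. The values of $q$ generate $Q_1$, and
those of $r$ generate $\widetilde Q_1$. So $\varphi$ is the inverse of $\pi$.

Next let $\widetilde Q_2$ be the quotient of $A_1'*A_2'*A_3'$ in which the two copies of each
$B_{ij}$ are identified. By the above, the inclusions $A_i\le A_i'$ define a homomorphism
$Q_1\to\widetilde Q_2$. It agrees on $A_{ij}$ with the natural map $B_{ij}\to\widetilde Q_2$, so it
extends to $Q_2$. This extension is onto, and its composition with the natural map
$\widetilde Q_2\to Q_2$ is the identity. Hence $Q_2=\widetilde Q_2$.

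Consequently $Q$ is the quotient of $B_1*B_2*B_3$ in which the two copies of each $B_{ij}$ are
identified. The $B_i$ are finitely presented and the $B_{ij}$ are finitely generated, so $Q$ is
finitely presented.
\end{proof}

So far no lattice has been involved. From now on we make the following assumption.
\begin{enumerate}
\item[$(*)$] $H$ acts freely on a Garside lattice $L$, and for some $o\in L$ the distances $d(o,ao)$
are bounded as $a$ ranges over the generators of the given presentation.
\end{enumerate}
The boundedness is automatic if there are finitely many generators.

\begin{lemma}\label{L:map}
After replacing $\delta$ by a power, there is an $H$-equivariant map $f$ from the vertices of $X$ to
$L$ such that $d(f(v),f(w))\le1$ whenever $v$ and $w$ are adjacent.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:chains} we may assume that $d(o,ao)\le1$ for all generators $a$. Consider first the
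cell structure of $X$ before subdivision. Send the vertex $g$ of the Cayley graph to $go$. Let
$g_0=1,g_1,\dots,g_n=1$ be the elements represented by the prefixes of a relator. On the cylinder
attached to this loop, send the vertex $(j,k)$ to
$$
g_jo\wedge\delta^ko\qquad(-n\le k\le n).
$$
As $\delta^{-n}o\le g_jo\le\delta^no$, this point is $g_jo$ for $k=n$ and $\delta^{-n}o$ for $k=-n$.
Send the cone point to $\delta^{-n}o$ too, and extend equivariantly. Adjacent vertices have images at
distance at most~$1$, so corners of a common cell have images at distance at most~$2$.

For each vertex created by subdivision, choose equivariantly a corner of the smallest cell containing
it, and give it the image of that corner. Finally, replace $\delta$ by $\delta^2$.
\end{proof}

The map $f$ need not be computable. What matters is that the shape of the cylinders does not depend
on it.

We want $t_\sigma$ to carry the image of the base flag to that of $\sigma$. This cannot be done
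directly in $L$. The image of one flag may span a proper subinterval of that of another, and
identifying the two would violate Lemma~\ref{L:chains}. A second factor, which records the position
in $Y$, will prevent this.

Let $M$ be the set of pairs $(n,\tau)$, where $n\in\ZZ$ and $\tau$ is a simplex of $Y$, possibly
empty. Put $(n,\tau)\le(n',\tau')$ if $n<n'$, or if $n=n'$ and $\tau\subseteq\tau'$. The meet of
$(n,\tau)$ and $(n,\tau')$ is $(n,\tau\cap\tau')$. Their join is $(n,\tau\cup\tau')$ if
$\tau\cup\tau'$ is a simplex, and $(n+1,\emptyset)$ otherwise. With $\delta(n,\tau)=(n+1,\tau)$, this
makes $M$ a Garside lattice. The function $\rho(n,\tau)=4n+|\tau|$, where $|\tau|$ is the number of
vertices, is strictly increasing on $M$.

Let $L_0=L\times M$, with $H$ acting trivially on $M$, and regard $\rho$ as a function on $L_0$. To a
non-empty simplex $\tau$ of $X$, with image $\bar\tau$ in $Y$, attach the point
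$$
\hat\tau=\Big(\bigvee_{v\in\tau}f(v),\ (0,\bar\tau)\Big)\in L_0.
$$
For each flag $\alpha$, Lemma~\ref{L:map} gives
$\hat\alpha_1<\hat\alpha_2<\hat\alpha_3<\delta\hat\alpha_1$. So the points $\delta^k\hat\alpha_i$ form
a spine $C_\alpha$, and $\rho(\delta^k\hat\alpha_i)=4k+i$. For any two flags, the unique bijection
$C_\alpha\to C_\beta$ preserving $\rho$ is an order isomorphism commuting with $\delta$.

\begin{lemma}\label{L:gauge}
There is an $H$-invariant gauge on $L_0$ which is preserved by all these bijections.
\end{lemma}

\begin{proof}
Call a pair $x<y\le\delta x$ {\em marked} if $x$ and $y$ lie in a common spine $C_\alpha$. Its
{\em span} is $\rho(y)-\rho(x)\in\{1,2,3,4\}$. We claim that marked pairs $(x,y)$ and $(x',y')$ of the
same span, with $x\le x'<y'\le y$, are equal.

Indeed, $\rho(x)=\rho(x')$ and $\rho(y)=\rho(y')$. So $x$ and $x'$ have the same coordinate in $M$,
and so do $y$ and $y'$. We can thus write $x=\delta^k\hat\tau$, $x'=\delta^k\hat\tau'$,
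$y=\delta^l\hat\eta$ and $y'=\delta^l\hat\eta'$, where $\bar\tau=\bar\tau'$ and
$\bar\eta=\bar\eta'$. One of $\tau,\eta$ contains the other, and likewise for $\tau',\eta'$. Let
$g\in H$ carry the larger of $\tau,\eta$ to the larger of $\tau',\eta'$. The covering $X\to Y$ is
injective on each simplex, so $g$ also carries the smaller to the smaller. Thus $g$ maps $[x,y]$
isomorphically onto its subinterval $[x',y']$. These intervals have the same finite length, so they
coincide.

Let $h$ be the height of $L_0$. Give a marked pair of span $s$ the weight $h^s$, and any other pair
$x<y\le\delta x$ the weight $1$. Let $\omega(x,y)$ be the maximal total weight of the steps of a chain
from $x$ to $y$. This is an $H$-invariant gauge, bounded by $h^5$. Let $(x,y)$ be marked, of span $s$.
In a chain from $x$ to $y$ with more than one step, each step has weight at most $h^{s-1}$ by the
claim, and there are at most $h$ steps. Hence $\omega(x,y)=h^s$, which depends only on the span.
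\end{proof}

\begin{proposition}\label{P:Qacts}
Under assumption $(*)$, the group $Q$ acts on a Garside lattice on which $N$ acts freely. The
embedding $H\le Q$ preserves conjugacy.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:extension}\,(a) to the action of $H$ on $L_0$, with $H$ itself as the normal
subgroup. For $\theta_\sigma$ take the bijection $C_{\alpha^0}\to C_\sigma$, which is allowed by
Lemma~\ref{L:gauge}. Put $p_i=\hat\alpha^0_i$. We obtain an action of $Q_1$ in which
$q(\alpha)p_i=\hat\alpha_i$ for every flag $\alpha$. Hence $A_J$ fixes $p_j$ for all $j\in J$.

Next apply Proposition~\ref{P:extension}\,(b) three times, to $A_{ij}\le B_{ij}$ and the spine
$\{\delta^kp_i,\delta^kp_j\mid k\in\ZZ\}$. This gives an action of $Q_2$ in which $A_i'$ fixes $p_i$.
Three more applications, to $A_i'\le B_i$ and the spine $\{\delta^kp_i\mid k\in\ZZ\}$, give an action
of $Q$. At each stage the normal closure of $H$ acts freely, and no new conjugacies between elements
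of $H$ arise.
\end{proof}

\subsection{Steps 4 and 5}

The action of $Q$ is not free, since the groups $B_i$ fix points. Steps~4 and~5 remove the
stabilisers. We need the following split variant of the fibre product theorem of~\cite{BBMS}.

\begin{lemma}\label{L:split}
Let $N^*\rtimes\overline Q$ and $K$ be finitely presented groups, and let $K\to\overline Q$ be an
epimorphism with finitely generated kernel $D$. Then $N^*\rtimes K$ is finitely presented.
\end{lemma}

\begin{proof}
Choose $n_1,\dots,n_k\in N^*$ which, together with $\overline Q$, generate $N^*\rtimes\overline Q$.
Let $V$ be the free group on these symbols. The kernel of $\overline Q*V\to N^*\rtimes\overline Q$ is
the normal closure of finitely many elements $r_j$. Each $r_j$ is killed by the retraction onto
$\overline Q$, so it has a lift $\tilde r_j\in K*V$ killed by the retraction onto $K$.

Let $E_0$ be the quotient of $K*V$ by the $\tilde r_j$ and by the commutators of the $n_i$ with a
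finite generating set of $D$. It is finitely presented. Since $N^*\rtimes K$ embeds in
$(N^*\rtimes\overline Q)\times K$, these relations hold in $N^*\rtimes K$, and we get an epimorphism
$E_0\to N^*\rtimes K$. The image of $D$ is normal in $E_0$, and the quotient is
$N^*\rtimes\overline Q$. So the kernel of the epimorphism lies in the image of $D$. But $D$ injects
into $N^*\rtimes K$, so the kernel is trivial.
\end{proof}

\begin{theorem}\label{T:general}
Let $H$ have a recursive presentation satisfying $(*)$. Then the group $G$ of
\S\ref{SS:construction} is a finitely presented Garside group, and the embedding $H\le G$ preserves
conjugacy.
\end{theorem}

\begin{proof}
The group $Q*\overline Q=N^*\rtimes\overline Q$ is finitely presented by Proposition~\ref{P:Qfp}. By
Lemma~\ref{L:split}, so are $E$ and $G$.

Extend the action of Proposition~\ref{P:Qacts} to an action of $Q*\overline Q$ on a Garside lattice
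$L'$, by Proposition~\ref{P:extension}\,(b) with $A=1$ and the spine $\{\delta^kp_1\mid k\in\ZZ\}$.
The subgroup $N$ acts freely on $L'$. Let $T$ be the Bass--Serre tree of the free product. We have
$N^*\cap Q=N$ and $N^*\cap\overline Q=1$, so an element of $N^*$ fixing a vertex of $T$ is conjugate
into $N$. Hence $N^*$ acts freely on $L'\times L_T$.

By Corollary~\ref{C:trees}, $K$ acts freely on a Garside lattice $L''$. As a subgroup of
$(Q*\overline Q)\times K$, the group $E$ acts on $L'\times L_T\times L''$. An element with a fixed
point has trivial image in $K$, so it lies in $N^*$, so it is trivial. By
Proposition~\ref{P:transitive}, $G$ is a Garside group.

Finally, the homomorphisms $G\to E\to Q*\overline Q\to Q$, the first and last being the obvious
retractions, restrict to the identity on $H$. Elements of $H$ which are conjugate in $G$ are therefore
conjugate in $Q$, hence in $H$ by Proposition~\ref{P:Qacts}.
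\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Finitely generated subgroups of finitely presented groups are recursively presented, so both
conditions are necessary. Conversely, if they hold, a recursive presentation on finitely many
generators satisfies $(*)$, and Theorem~\ref{T:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:applications}]
1. One can list the finite sets with a partial product which satisfy (S1)--(S5), with $\Delta\ne1$ and
with the bound $h$ in (S4). The groups $G_i$ which they present include all non-trivial Garside groups
of finite type with $\|\Delta\|\le h$. Their free product $H$ has a recursive presentation, whose
generators are the simple elements of the $G_i$.

Write $H$ as a star of groups, with the $G_i$ at the leaves and the trivial group at the centre. Let
$T$ be its Bass--Serre tree. Put the lattice $gG_i$ at the vertex $gG_i$. At the central vertex $g$
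put a chain $\ZZ$, and identify it with $\{g\Delta_i^k\mid k\in\ZZ\}$ for each $i$. Use the gauge
which equals $h$ on the pairs $(x,\delta x)$ and $\lambda$ on all other pairs.
Proposition~\ref{P:gluing} gives a Garside lattice $L$ with an action of $H$.

A non-trivial $g\in G_i$ fixes only one vertex of $T$. If it fixed $p\in L$, this vertex would lie in
$T_p$, so $p$ would lie in $G_i$, which is impossible. Thus $H$ acts freely on $L\times L_T$. The
generators move the point $1\in L$ by at most $1$, and the central vertex $1$ of $T$ by at most $2$.
So $(*)$ holds, and Theorem~\ref{T:general} applies.

2. Let $H\le GL_n(R)$, where $R$ is a finitely generated domain over $\mathbb F_p$ with field of
fractions $k$. By Noether normalisation, $R$ is finite over a polynomial ring $R_0$ over
$\mathbb F_p$. If $R$ is finite, $H$ is trivial. Otherwise let $v_1,\dots,v_m$ be the extensions to
$k$ of the valuation $-\deg$. Let $L_i$ be the set of finitely generated modules over the valuation
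ring of $v_i$ which are contained in $k^n$ and span it. Order $L_i$ by inclusion, and let $\delta$ be
division by a uniformiser. This is a Garside lattice of height $n$.

The matrices in $H$ fixing a given point of $L_1\times\dots\times L_m$ have entries on which all $v_i$
are bounded below. The minimal polynomials of these entries have bounded degree, and their
coefficients are elements of $R_0$ of bounded degree. So point stabilisers are finite, hence trivial.
Finitely generated linear groups have solvable word problem~\cite{Miller}, so $H$ is recursively
presented, and Theorem~\ref{T:general} applies.
\end{proof}

\section{Decision problems}\label{S:decision}

\subsection{A family of Garside groups}

Let $R=\langle a_1,\dots,a_m\mid r_1,\dots,r_l\rangle$ be a finitely presented group, with $m\ge2$.
The group $F_m\times F_m$ acts on the set $R$ by $(u,v)\cdot q=uqv^{-1}$. It thus acts on the free
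group $F(R)$ with basis $\{t_q\mid q\in R\}$. Set
$$
G_R=\big(F(R)\rtimes(F_m\times F_m)\big)\times\ZZ^3.
$$

\begin{proposition}\label{P:GR}
The group $G_R$ is a Garside group, and a finite presentation of it can be computed from that of $R$.
If $R$ has solvable word problem, then normal forms, gcds, lcms and cyclic slidings in $G_R$ are
computable.
\end{proposition}

\begin{proof}
The action on $R$ is transitive. The stabiliser of $1$ is generated by the pairs $(a_i,a_i)$ and
$(r_j,1)$, as observed by Mihailova~\cite{Mihailova}. So $F(R)\rtimes(F_m\times F_m)$ is obtained from
$F_m\times F_m$ by adding a generator $t_1$ which commutes with these finitely many pairs.

Write $G_R=G_1\rtimes G_2$, where $G_1=F(R)\times\ZZ$ and $G_2=(F_m\times\ZZ)^2$.
Example~\ref{E:free} gives Garside structures $(G_i,P_i,\Delta_i)$, and the action of $G_2$ preserves
$P_1$ and $\Delta_1$. So $P=P_1P_2$ is a submonoid, and $\Delta=\Delta_1\Delta_2$ is central. For
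$x_i,y_i\in G_i$ we have
$$
(x_1x_2)^{-1}(y_1y_2)=\big(x_2^{-1}(x_1^{-1}y_1)x_2\big)\,(x_2^{-1}y_2).
$$
This lies in $P$ if and only if $x_1\preccurlyeq y_1$ and $x_2\preccurlyeq y_2$. Hence the order
defined by $P$ is the product of the two lattice orders, and (G1)--(G4) follow.

By Example~\ref{E:free}, products, complements, gcds and lcms of simple elements can be computed as
soon as one can decide whether $t_q=t_{q'}$. This is the word problem of $R$. The usual procedures for
normal forms, gcds, lcms and cyclic sliding (see \cite[\S4.1]{GG}) use only these operations on simple
elements.
\end{proof}

\subsection{Unsolvability of Dehn's problems}

We use three classical facts, for which we refer to~\cite{Miller}. There is a finitely presented group
with unsolvable word problem. There is one with solvable word problem and unsolvable conjugacy problem.
For some fixed $m\ge2$, triviality is undecidable for finite presentations with $m$ generators.

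\begin{proof}[Proof of Theorem~\ref{T:Dehn}]
1. A word $w$ is trivial in $R$ if and only if $(w,1)$ commutes with $t_1$ in $G_R$. So it suffices to
take $R$ with unsolvable word problem.

2. Take $R$ with solvable word problem and unsolvable conjugacy problem. For $q\ne1$ in $R$, let
$x_q=t_1t_1t_q$. Since $\partial t_p\wedge t_{p'}=1$ for all $p,p'\in R$, this expression is the left
normal form of $x_q$, and $x_q$ is rigid.

The elements $x_q$ and $x_{q'}$ are conjugate in $G_R$ if and only if, for some $u,v\in R$, the word
$t_{uv^{-1}}\,t_{uv^{-1}}\,t_{uqv^{-1}}$ is conjugate to $t_1t_1t_{q'}$ in the free group $F(R)$. Each
of these words is cyclically reduced and involves two distinct letters, one of them twice. So the
condition means that $u=v$ and $uqu^{-1}=q'$. Thus $x_q$ and $x_{q'}$ are conjugate in $G_R$ if and
only if $q$ and $q'$ are conjugate in $R$.

3. Let $G_0=F_m\times F_m\times\ZZ^4$. This is the group $G_R$ for trivial $R$, and its Garside
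structure is of finite type. If $R$ is not trivial, then $F(R)$ and $F_m\times F_m$ both have trivial
centre, so the centre of $G_R$ is $\ZZ^3$. Hence $G_R\cong G_0$ if and only if $R$ is trivial.
\end{proof}

\begin{remark}\em
The elements $x_q$ above are fixed by cyclic sliding. So, in that group, reaching the set of sliding
circuits of $x_q$ is immediate, while deciding whether $x_{q'}$ belongs to it is impossible. Finite
type therefore cannot be replaced in~\cite{GG} by a finite presentation together with computable
lattice operations.

Nor can one ask for finite type in Theorem~\ref{T:main}, since $H$ may have unsolvable word problem.
Our methods do not characterise the subgroups of Garside groups of finite type. They do not decide
whether the isomorphism problem is solvable when both groups are of finite type, and they say nothing
about the complexity bounds for finite type discussed at the end of~\cite{GG}.
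\end{remark}

\end{document}
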